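# Twistorial Topological Strings for Mutually Non-Local BPS Spectra

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct the twistorial topological string amplitude, defined by its quantum Riemann–Hilbert problem, for every refined BPS spectrum with the support property and at most exponential growth. We prove that it obeys first order difference equations whose coefficients reduce to the line operators of Gaiotto, Moore and Neitzke. The construction converges once the radius exceeds a threshold that is independent of the refinement angle $\theta$. The quantum line operators and the coefficients of the difference equations exist for every real $\theta$, including roots of unity. The amplitude itself exists, is unique and has no zeros for almost every $\theta$, and it comes with a positive $tt^*$ metric. We also extend it to all orders in the $\Omega$-background parameter.

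## 1. Introduction

Topological string amplitudes are holomorphic in the couplings of the theory. The amplitudes of $tt^*$ geometry [2] and the line operators of Gaiotto, Moore and Neitzke (GMN) [3,4] are not, and they depend in addition on a twistor parameter $\zeta$. Vafa [1] proposed that all three are aspects of one twistorial partition function. He also proposed a recursion for it: shifting an electric variable multiplies the partition function by the dual magnetic line operator. In the refined theory the line operators commute up to powers of $q=e^{i\theta}$. The argument was heuristic and was tested on the conifold. It left open both a direct derivation and the periodic terms that a recursion cannot fix.

Cecotti, Neitzke and Vafa [5] sharpened the proposal. In their $\theta$-limit, where $q$ is a constant phase, the amplitude is a wave function that jumps in the $\zeta$-plane by quantum Kontsevich–Soibelman (KS) operators [13]. They computed it for the conifold. The exact solutions of the holomorphic version of this problem [6,7] also have mutually local BPS charges.

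For general spectra the strongest result we know is that of Alexandrov and Bendriss [8]. They showed that the quantum integral equation suggested in [5] does not solve the problem. Starting from a linear equation of [9], they found a solution as a formal series in the BPS indices, with the correct classical limit order by order. They leave convergence and uniqueness aside. The convergence results we know for non-local spectra, such as the large radius iteration of [3] and the theorem of [11], concern $\theta=0$.

The obstacle is that the KS operators contain the denominators $q^k-1$ for all $k$. Iterating the linear equation therefore requires a radius that depends on $\theta$ and diverges near every root of unity. This includes $q=1$, where the comparison with GMN has to be made.

In this paper we remove this obstacle. We first solve a nonlinear equation for the line operators, treating them as independent noncommuting unknowns. That equation has no small denominators. We then recover the commutation relations and the wave function by analytic continuation in an auxiliary coupling. This gives a proof of the recursion of [1] in any rank, with its exact $\theta$-dependent coefficients and with no periodic ambiguity.

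We take the Riemann–Hilbert characterization as the definition of the amplitude and do not derive it from a path integral. We also work at large radius, so the zero radius limit that should give the ordinary topological string is not reached.

In section 2 we review the Riemann–Hilbert problem and state the results. In section 3 we construct the line operators, and in section 4 we derive the recursion and its classical limit. Section 5 treats the $tt^*$ geometry and the $\Omega$-background. Section 6 contains examples and section 7 some open problems.

## 2. Review of the quantum Riemann–Hilbert problem

In this section we fix conventions, which for the KS operators agree with [8].

Let $\Gamma$ be the charge lattice. Its basis $\gamma_1,\dots,\gamma_d$ consists of electric charges $e_b$, magnetic charges $m_b$ ($b=1,\dots,r$) and flavor charges. We have $\langle m_b,e_c\rangle=\delta_{bc}$, and the other independent pairings vanish. Any integral antisymmetric pairing takes this form after enlarging the lattice. We write $|\gamma|$ for the $\ell^1$ norm in this basis, so that $|\langle\gamma,\beta\rangle|\le|\gamma||\beta|$.

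Let $Z_\gamma$ be the central charge, and let $\Omega(\gamma;y)$, $\gamma\ne0$, be the refined indices, which are Laurent polynomials in $y$. Put $\|\Omega(\gamma)\|=\max_{|y|=1}|\Omega(\gamma;y)|$. We assume that for some $\mu>0$ and $\rho\ge0$
$$
|Z_\gamma|\ge\mu|\gamma|\quad\text{if }\Omega(\gamma)\neq0,\qquad\qquad \sum_\gamma\|\Omega(\gamma)\|\,e^{-\rho|\gamma|}\le1. \tag{2.1}
$$
These are the support property and the refined form of the convergence condition of [12]. The spectrum may be infinite and its phases may be dense.

Let $y=e^{i\theta/2}$ and $q=y^2$, with $\theta$ real. The quantum torus has relations $x_\gamma x_\beta=y^{\langle\gamma,\beta\rangle}x_{\gamma+\beta}$, and we abbreviate $x_i=x_{\gamma_i}$. For $w\ge1$ let $\mathcal A_w$ be the Banach algebra of series
$$
f=\sum_\gamma f_\gamma(y)\,x_\gamma,\qquad \|f\|_w=\sum_\gamma w^{|\gamma|}\max_{|y|=1}|f_\gamma(y)|<\infty,
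$$
with continuous coefficients $f_\gamma$. We use the same notation at a fixed value of $\theta$.

The electric and flavor charges span a commutative subalgebra $\mathcal M_w$. Setting $x_n=e^{in\cdot\vartheta}$, its elements are periodic functions on the strip $|{\rm Im}\,\vartheta^i|\le\log w$. The algebra $\mathcal A_w$ acts on $\mathcal M_w$, with $x_{m_b}$ acting as the shift $T_b:\vartheta^b\to\vartheta^b+\theta$. We denote this action by a dot. It satisfies $\|f\cdot\phi\|_w\le\|f\|_w\|\phi\|_w$.

We will substitute other elements for the generators. Write $x_\gamma=y^{\nu(\gamma)}x_1^{n_1}\cdots x_d^{n_d}$ for $\gamma=\sum n_i\gamma_i$. For any invertible $u_1,\dots,u_d$, *whether or not they satisfy the torus relations*, define
$$
u_\gamma=y^{\nu(\gamma)}u_1^{n_1}\cdots u_d^{n_d},\qquad f[u]=\sum_\gamma f_\gamma u_\gamma .
$$
If $u_i=gx_ig^{-1}$ for some $g$, then $f[u]=gfg^{-1}$.

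At radius $R$ the semiflat line operators are $\xi_\gamma x_\gamma$, where
$$
\xi_\gamma(\zeta)=\exp\big(\pi RZ_\gamma/\zeta+\pi R\,\zeta\bar Z_\gamma\big).
$$
The BPS ray $\ell_\gamma=-Z_\gamma\mathbb R_+$ carries the KS operator $e^{L_\gamma}$, with
$$
L_\gamma=\sum_{k\ge1}\frac{\sigma_\gamma^k\,\Omega(\gamma;y^k)}{k\,(y^{-k}-y^{k})}\,\xi_{k\gamma}x_{k\gamma}. \tag{2.2}
$$
Here $\sigma_\gamma=\pm1$ is a quadratic refinement. Although $L_\gamma$ is singular at roots of unity, its commutators are not:
$$
[L_\gamma,x_\beta]=-\sum_{k\ge1}\frac{\sigma_\gamma^k\,\Omega(\gamma;y^k)}{k}\;\frac{y^{k\langle\gamma,\beta\rangle}-y^{-k\langle\gamma,\beta\rangle}}{y^k-y^{-k}}\;\xi_{k\gamma}\,x_{\beta+k\gamma}. \tag{2.3}
$$
The second fraction is a Laurent polynomial of modulus at most $|\langle\gamma,\beta\rangle|$. We use (2.3) to define ${\rm ad}\,L_\gamma$ for all $\theta$.

As usual for Stokes data, we collect the jumps on finitely many rays. Choose rays $c_j$ at angles $\phi_j=\phi_0+j\pi/2$, $j\in\mathbb Z/4$, and let $\Delta_j$ be the half-open quadrant bisected by $c_j$. Define the sectors
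$$
V_j=\{\phi_j-\tfrac\pi8<\arg\zeta<\phi_{j+1}+\tfrac\pi8\},\qquad O_j=V_{j-1}\cap V_j,
$$
and the products
$$
S_j=\prod_{\ell_\gamma\subset\Delta_j}e^{tL_\gamma},\qquad G_j=\prod_{\ell_\gamma\subset\Delta_j}e^{t\,{\rm ad}L_\gamma}. \tag{2.4}
$$
The factors are ordered counterclockwise from left to right, with a fixed order among charges on the same ray. The auxiliary coupling $t$ counts powers of the BPS indices. Its physical value is $t=1$.

We look for bounded holomorphic functions $Y_i^{(j)},\Phi^{(j)},\psi^{(j)}$ on $V_j$, with the following jumps on $O_j$ and limits as $\zeta\to0$:
$$
Y_i^{(j)}=(G_jx_i)[Y^{(j-1)}],\qquad Y_i\to x_i, \tag{2.5}
$$
$$
\Phi^{(j)}=\Phi^{(j-1)}S_j,\qquad \Phi\to1, \tag{2.6}
$$
$$
\psi^{(j)}=S_j^{-1}\cdot\psi^{(j-1)},\qquad\psi\to1. \tag{2.7}
$$

The quantum line operators are $X_\gamma=\xi_\gamma Y_\gamma$. At $\theta=0$ each factor of $G_j$ acts by $X_\beta\to X_\beta(1-\sigma_\gamma X_\gamma)^{\Omega(\gamma)\langle\gamma,\beta\rangle}$. So (2.5) is then the problem of GMN, with the complexified torus parametrized by the values $x_\gamma$ of $X_\gamma/\xi_\gamma$ at $\zeta=0$.

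Problem (2.7) characterizes the wave function by its jumps, as in [5]. The normalization at $\zeta=0$ is our choice. We restore the semiflat factor by setting
$$
Z^{tt^*}=\exp\Big(\frac{\pi R}{\theta}\sum_b\vartheta^b\big(Z_{m_b}/\zeta+\zeta\bar Z_{m_b}\big)\Big)\,\psi . \tag{2.8}
$$
On $Z^{tt^*}$ the electric operators act as $\xi_{e_b}e^{i\vartheta^b}$ and the magnetic ones as the bare shifts $T_b$. To compare with [1], write $\xi_{e_b}e^{i\vartheta^b}=\exp(2\pi i\,\mathfrak a^b/\epsilon_2)$ and $\theta=2\pi\epsilon_1/\epsilon_2$. Then $T_b$ is the shift $\mathfrak a^b\to\mathfrak a^b+\epsilon_1$.

### 2.1 Statement of the results

Put
$$
\eta=e^{\rho-2\mu R},\qquad D(\theta)=\sup_{k\ge1}\frac{e^{-k}}{|y^k-y^{-k}|}.
$$
We call $\theta$ *admissible* if $D(\theta)<\infty$. Every Diophantine angle is admissible, and so almost every angle is.

**Theorem.** *There are numerical constants $\eta_0$ and $C$, independent of $\theta$, the rank and the spectrum, such that the following hold under (2.1) whenever $\eta\le\eta_0$.*

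**(A)** *Problem (2.5) has a solution with $\|Y_i-x_i\|_{32}\le C\eta$, defined and continuous for all real $\theta$. It is the only solution with $\|Y_i-x_i\|_{32}\le1/64$. It satisfies $Y_\gamma Y_\beta=y^{\langle\gamma,\beta\rangle}Y_{\gamma+\beta}$. Its expansion in the BPS indices converges uniformly in $\zeta$ and $\theta$.*

**(B)** *For admissible $\theta$, problems (2.6) and (2.7) have unique solutions with values in $\mathcal A_{32}$ and $\mathcal M_2$. The operator $\Phi$ is invertible and $Y_i=\Phi x_i\Phi^{-1}$. The function $\psi$ has no zeros, and $\|\log\psi\|_2\le CD(\theta)\eta$.*

**(C)** *For admissible $\theta$ the partition function obeys*
$$
T_b\cdot Z^{tt^*}=\mathcal X_b\,Z^{tt^*},\qquad\mathcal X_b=\xi_{m_b}\chi_b,\qquad\|\chi_b-1\|_2\le C\eta . \tag{2.9}
$$
*The $\chi_b$ extend continuously to all real $\theta$. At $\theta=0$, $\mathcal X_b$ is the GMN function $X_{m_b}$, evaluated on the section $x_{m_1}=\dots=x_{m_r}=1$ at a point where $X_n=\xi_ne^{in\cdot\vartheta}$ for all electric and flavor charges $n$.*

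**(D)** *If $\theta\to0$ with $|\theta|D(\theta)$ bounded, then $\theta\log\psi$ converges to a function $\mathcal W$ satisfying $\partial\mathcal W/\partial\vartheta^b=\log\chi_b|_{\theta=0}$.*

The conjugation in (B) appears in [6] for mutually local spectra and in [8] as a formal series. That the classical limit should be a generating function, as in (D), was argued in [5, §8]. What is new is that these are statements about convergent expressions, for general spectra and at one radius for all $\theta$.

From now on $C$ denotes numerical constants that may change from line to line, and $\eta_0$ is taken small enough.

## 3. Quantum line operators at arbitrary $\theta$

In this section we prove (A) and construct $\Phi$. We need three estimates.

### 3.1 Three estimates

Let $\mathcal B_w$ be the set of tuples $u$ with $\|u-x\|_w:=\max_i\|u_i-x_i\|_w\le1/(2w)$.

**Lemma 1.** *For $u,u'\in\mathcal B_w$ and $f\in\mathcal A_{4w}$,*
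$$
\|f[u]\|_w\le\|f\|_{4w},\qquad\|f[u]-f[u']\|_w\le2w\,\|f\|_{4w}\,\|u-u'\|_w .
$$

*Proof.* Since $\|x_i^{\pm1}\|_w=w$, the geometric series shows that $u_i$ is invertible and that $\|u_i^{\pm1}\|_w\le2w$. Hence $\|u_\gamma\|_w\le(2w)^{|\gamma|}$, and $\|u_i^{\pm1}-u_i'^{\pm1}\|_w\le4w^2\|u-u'\|_w$. Changing the $|\gamma|$ factors of $u_\gamma$ one at a time gives
$$
\|u_\gamma-u'_\gamma\|_w\le2w\,|\gamma|\,(2w)^{|\gamma|}\|u-u'\|_w.
$$
Now use $|\gamma|\le2^{|\gamma|}$. ∎

The series for $f[u]$ converges uniformly for $u\in\mathcal B_w$ and bounded $f$. Substitution therefore preserves holomorphic dependence on parameters.

Write $\tau=|\zeta|+|\zeta|^{-1}\ge2$.

**Lemma 2.** *Let $f_j$ be holomorphic on $O_j$, with values in a Banach space, and suppose $\|f_j\|\le M/\tau$. There are unique bounded holomorphic $F^{(j)}$ on $V_j$ with $F^{(j)}-F^{(j-1)}=f_j$ and $F\to0$ as $\zeta\to0$. They satisfy $\|F\|\le CM$ and have a common limit at $\infty$.*

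We write $F=\mathcal C[f]$.

*Proof.* Between consecutive rays put
$$
F(\zeta)=\sum_j\frac1{2\pi i}\int_{c_j}\frac{d\zeta'}{\zeta'}\,\frac{\zeta}{\zeta'-\zeta}\,f_j(\zeta'). \tag{3.1}
$$
Rotating the contours continues this function to $V_j$, and the residue at $\zeta'=\zeta$ gives the jump.

For $\phi_j\le\arg\zeta\le\phi_{j+1}$, rotate the two adjacent contours outward by $\pi/16$. Then $|\zeta/(\zeta'-\zeta)|\le1/\sin(\pi/16)$, while $\int|d\zeta'|/(|\zeta'|\tau')=\pi/2$ on each ray. This gives the bound, and dominated convergence gives the two limits. On the rest of $V_j$ both follow from the jump relation. Uniqueness is Liouville's theorem. ∎

Next we bound the jumps. If $\zeta\in O_j$ and $\ell_\gamma\subset\Delta_j$, the angle between them is at most $3\pi/8$. Since $\pi\cos(3\pi/8)>1.2$, the support property gives, for $\Omega(\gamma)\ne0$,
$$
|\xi_\gamma(\zeta)|\le e^{-\mu R|\gamma|\tau}. \tag{3.2}
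$$
Let $K=128e^2$ and $z=Ke^{-\mu R\tau}$. For small $\eta$ we have $2z\le e^{-\rho}$, and hence
$$
\sum_{k\ge1}|\gamma|z^{k|\gamma|}\le(2z)^{|\gamma|}\le2ze^\rho e^{-\rho|\gamma|}.
$$
Together with (2.1) this yields
$$
\sum_{\ell_\gamma\subset\Delta_j}\sum_{k\ge1}\|\Omega(\gamma)\|\,|\gamma|\,K^{k|\gamma|}|\xi_\gamma|^k\le2Ke^{\rho-\mu R\tau}\le\frac{4K\eta}{\tau}. \tag{3.3}
$$
The last step uses $\mu R\ge1/2$, which holds when $\eta$ is small.

**Lemma 3.** *Let $\zeta\in O_j$ and $|t|<2$. For all $\theta$, the product $G_j$ and each of its subproducts $G$ satisfy*
$$
\|Gx_\beta-x_\beta\|_{128}\le C\,(128e)^{|\beta|}\,\eta/\tau . \tag{3.4}
$$
*For admissible $\theta$ the product $S_j$ converges to an invertible element of $\mathcal A_{128}$, and $G_jx_\beta=S_jx_\beta S_j^{-1}$. With $B_j=(\partial_tS_j)S_j^{-1}$ we have*
$$
\sum_{\ell_\gamma\subset\Delta_j}\|L_\gamma\|_{128}+\|B_j\|_{128}\le CD(\theta)\,\eta/\tau. \tag{3.5}
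$$

*Proof.* We use a majorant argument, of the kind familiar for classical KS products [12,14]. Expand $Gx_\beta$ using (2.3). A term of order $t^n$ is labelled by $n$ pairs $(\beta_l,k_l)$, where $\beta_l$ is a BPS charge. Put $N=|\beta|+\sum_lk_l|\beta_l|$. Every intermediate charge has norm at most $N$. Apart from its combinatorial weight, the term therefore has norm at most
$$
|t|^n\,128^N\,N^n\prod_{l=1}^n\|\Omega(\beta_l)\|\,|\beta_l|\,|\xi_{\beta_l}|^{k_l}.
$$
This bound is symmetric in the $n$ pairs. Its ordered sum, weighted by the factorials from the exponentials, is thus $1/n!$ times its unrestricted sum. Using $N^n/n!\le e^N$ and (3.3), the total at order $n$ is at most $(128e)^{|\beta|}(8K\eta/\tau)^n$. Summing over $n\ge1$ proves (3.4).

For admissible $\theta$ we have $|y^k-y^{-k}|^{-1}\le D(\theta)e^k$, so (3.3) bounds $\sum\|L_\gamma\|_{128}$. The finite subproducts of $S_j$ and their inverses therefore converge. The identity $G_jx_\beta=S_jx_\beta S_j^{-1}$ holds for finite products and passes to the limit.

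Finally, $B_j=\sum_\gamma G_{<\gamma}L_\gamma$, where $G_{<\gamma}$ is the product of the factors preceding $\gamma$. By (3.4), $\|G_{<\gamma}x_{k\gamma}\|_{128}\le2(128e)^{k|\gamma|}$. A second use of (3.3) gives the bound on $B_j$. ∎

### 3.2 The nonlinear equation

By Lemma 2, problem (2.5) for $Y$ with values in $\mathcal B_{32}$ is equivalent to
$$
Y_i=x_i+\mathcal C\Big[(G_jx_i-x_i)[Y^{(j-1)}]\Big]. \tag{3.6}
$$
Consider the complete metric space of $\mathcal B_{32}$-valued holomorphic functions on the sets $V_j\times\{|t|<2\}$, with the supremum norm. By Lemmas 1–3, the right side of (3.6) lies within $C\eta$ of $x_i$ and has Lipschitz constant $C\eta$. It is therefore a contraction.

Its fixed point is continuous in $\theta$, by the definition of $\mathcal A_{32}$. It is bounded and holomorphic for $|t|<2$, so its Taylor series converges geometrically at $t=1$. The same contraction proves uniqueness at each fixed $\theta$ and $t$. This gives all of (A) except the commutation relations.

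### 3.3 The conjugating operator

Fix an admissible $\theta$. For $|t|$ small, depending on $\theta$, the bound (3.5) makes the linear equation
$$
\Phi=1+\mathcal C\big[\Phi^{(j-1)}(S_j-1)\big]
$$
a contraction in $\mathcal A_{32}$. Its solution $\Phi=1+O(t)$ solves (2.6). Then $\Phi x_i\Phi^{-1}$ lies in $\mathcal B_{32}$ and solves (2.5), so it equals $Y_i$.

The function $h=(\partial_t\Phi)\Phi^{-1}$ vanishes at $\zeta=0$. Its jump on $O_j$ is $\Phi^{(j-1)}B_j(\Phi^{(j-1)})^{-1}$. Therefore
$$
h=\mathcal C\big[B_j[Y^{(j-1)}]\big]. \tag{3.7}
$$
The right side no longer involves $\Phi$. It is holomorphic on the *whole* disc $|t|<2$, where $\|h\|_{32}\le CD(\theta)\eta$.

Now define $\Phi$ on this disc by
$$
\partial_t\Phi=h\Phi,\qquad\Phi|_{t=0}=1. \tag{3.8}
$$
A linear equation in a Banach algebra has a global invertible solution, however large $h$ is. Here $\|\Phi^{\pm1}\|_{32}\le e^{CD(\theta)\eta}$. Since $h\to0$ at $\zeta=0$ and $h$ has a limit at $\infty$, we get $\Phi\to1$ at $\zeta=0$, and $\Phi$ also has a limit at $\infty$.

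The jump condition (2.6) and the identity $Y_i=\Phi x_i\Phi^{-1}$ hold for small $t$ and are holomorphic in $t$. They therefore hold for $|t|<2$. If $\Phi'$ is another solution of (2.6), then $\Phi'\Phi^{-1}$ is bounded and has no jumps, so it equals $1$.

It follows that $Y_\gamma Y_\beta=y^{\langle\gamma,\beta\rangle}Y_{\gamma+\beta}$ for admissible $\theta$. Admissible angles are dense and both sides are continuous, so the relation holds for all $\theta$. This completes the proof of (A).

## 4. Recursion relations for the partition function

In this section we prove the remaining parts of the theorem. For admissible $\theta$ set
$$
\psi=\Phi^{-1}\cdot1 .
$$
This solves (2.7). For any other solution $\psi'$, the function $\Phi\cdot\psi'$ is bounded and has no jumps. It therefore equals $1$, and $\psi'=\psi$.

Since $T_b\cdot1=1$, the wave function is fixed by $\Phi^{-1}T_b\Phi$. This is in general a difference equation of infinite order. We reduce it to first order by two more contractions, both valid for all $\theta$ and all $|t|<2$.

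First define $P\in\mathcal B_8$ by
$$
P_i=x_i-(Y_i-x_i)[P],\qquad\text{that is,}\qquad Y_i[P]=x_i. \tag{4.1}
$$
By (A) and Lemma 1 this is a contraction, and $\|P_i-x_i\|_8\le C\eta$.

Next take $\chi_1,\dots,\chi_r\in\mathcal M_2$ with $\|\chi_b-1\|_2\le1/8$. Let $u_\chi\in\mathcal B_2$ be the tuple obtained from $x$ by replacing each $T_b$ with $\chi_bT_b$. Define $\chi$ by
$$
\chi_b=1-(P_{m_b}-T_b)[u_\chi]\cdot1,\qquad\text{that is,}\qquad P_{m_b}[u_\chi]\cdot1=1. \tag{4.2}
$$
By Lemma 1 this too is a contraction, and $\|\chi_b-1\|_2\le C\eta$. Both $P$ and $\chi$ are holomorphic in $(\zeta,t)$ and continuous in $\theta$.

Let $\theta$ be admissible and $t$ small. Then $\Phi^{-1}x_i\Phi$ lies in $\mathcal B_8$ and solves (4.1), so it equals $P_i$. Also $\psi$ is close to $1$, so we can form $\tilde\chi_b=(T_b\cdot\psi)/\psi$. Viewing $\psi$ as an element of the algebra, we have $u_{\tilde\chi}=\psi^{-1}x\psi$. Hence
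$$
P_{m_b}[u_{\tilde\chi}]\cdot1=\psi^{-1}\,(P_{m_b}\cdot\psi)=1 .
$$
By uniqueness $\tilde\chi=\chi$. Thus $T_b\cdot\psi=\chi_b\psi$ for small $t$, and by analytic continuation for $t=1$. Together with (2.8), this is the recursion (2.9).

The compatibility conditions $\chi_b\,(T_b\cdot\chi_c)=\chi_c\,(T_c\cdot\chi_b)$ follow for admissible $\theta$, and then for all $\theta$ by continuity.

The same method computes $\psi$ itself. For small $t$, equation (3.8) gives
$$
\partial_t\psi=-\Phi^{-1}h\cdot1=-h[P]\cdot\psi=-\psi\;\big((h[P])[u_\chi]\cdot1\big).
$$
By Lemma 1 the last factor is holomorphic for $|t|<2$, with norm at most $\|h\|_{32}$ in $\mathcal M_2$. The equation therefore holds on the whole disc, and
$$
\psi=\exp\Big(-\int_0^1dt\;(h[P])[u_\chi]\cdot1\Big). \tag{4.3}
$$
This completes the proof of (B). Formula (4.3) also fixes the shift-invariant factor that the recursion alone leaves undetermined.

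### 4.1 The GMN limit

At $\theta=0$ the elements of $\mathcal A_w$ are functions on $w^{-1}\le|x_i|\le w$, and substitution is composition. Acting on $1$ sets all $x_{m_b}$ equal to $1$.

Consider the point $u=(e^{i\vartheta},\chi(\vartheta))$ and let $x'=P(u)$. Equation (4.2) says that $x'_{m_b}=1$ for all $b$. Equation (4.1) says that $Y(x')=u$. So at $x'$ the GMN functions take the values
$$
X_n=\xi_ne^{in\cdot\vartheta},\qquad X_{m_b}=\xi_{m_b}\chi_b(\vartheta).
$$
This completes the proof of (C).

For (D), let $\theta\to0$ with $|\theta|D(\theta)\le\Lambda$. Such sequences exist. For example, $\theta=2\pi/(n+\sqrt2)$ satisfies $|\sin(k\theta/2)|\ge c\,\theta/k$ with $c>0$ independent of $n$ and $k$, because ${\rm dist}(l\sqrt2,\mathbb Z)\ge1/(4l)$ for $l\ge1$.

Denominators enter (4.3) only through $B_j=\sum G_{<\gamma}L_\gamma$, and they enter linearly. The quantity $\theta/(y^{-k}-y^k)$ tends to $i/k$ and is bounded by $\Lambda e^k$. The other ingredients $G,Y,P,\chi$ are continuous in $\theta$ and obey bounds uniform in $\theta$. Dominated convergence in (3.7) and (4.3) then shows that $\theta\log\psi$ has a limit $\mathcal W$ in $\mathcal M_2$.

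We have $(T_b-1)\cdot\log\psi=\log\chi_b$, with the branch fixed by continuity from $t=0$. Taking the limit of each Fourier coefficient gives $\partial\mathcal W/\partial\vartheta^b=\log\chi_b|_{\theta=0}$. This proves (D). Thus $\mathcal W$ generates the Lagrangian section $x_m=1$ in the GMN Darboux coordinates.

## 5. $tt^*$ geometry and wall-crossing

In this section we show that the solution defines a $tt^*$ geometry. Throughout, $\theta$ is admissible.

Keep the indices and their ordering in (2.4) fixed, and vary $Z$. By the KS formula [13], at $t=1$ this is the physical variation as long as no BPS ray crosses the boundary of a quadrant. Any number of walls of marginal stability may be crossed inside the quadrants.

Our estimates used $Z$ only through (3.2). That bound survives if $Z$ and $\bar Z$ are varied independently by at most $\mu/20$ on each basis vector, since $1.2-\pi/20>1$. We may therefore add $Z$ and $\bar Z$ to the holomorphic parameters. Hence $Y,\chi,\Phi,\psi$ are real-analytic in $Z$, including across these walls.

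For $v\in{\rm Hom}(\Gamma,\mathbb C)$, let $\partial_v,\bar\partial_v$ be the derivatives with respect to $Z,\bar Z$ in the direction $v$. Let $\delta_v$ be the derivation $\delta_vx_\gamma=v(\gamma)x_\gamma$. Put $g=\Phi(\infty)$.

**Proposition 1.** *The element $g$ satisfies the $tt^*$ equation*
$$
\bar\partial_{v'}\big(\partial_vg\,g^{-1}\big)+[C_v,\bar C_{v'}]=0,\qquad C_v=\pi R\,\delta_v,\qquad\bar C_{v}=\pi R\;g\,\delta_{\bar v}\,g^{-1}, \tag{5.1}
$$
*where $g$ acts by left multiplication. Suppose also that $\Omega(-\gamma;y)=\overline{\Omega(\gamma;y)}$ and that the ordering is invariant under $\gamma\to-\gamma$. Then, with $x_\gamma^*=x_{-\gamma}$,*
$$
g=\Phi(\zeta)\,\Phi(-1/\bar\zeta)^*, \tag{5.2}
$$
*and $g$ is a positive invertible operator on $\ell^2(\Gamma)$.*

*Proof.* We follow the standard argument of [15,3]. The commuting derivations
$$
\nabla_v=\partial_v-\pi R\,\zeta^{-1}\delta_v,\qquad\bar\nabla_v=\bar\partial_v-\pi R\,\zeta\,\delta_{\bar v}
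$$
annihilate every $\xi_\gamma x_\gamma$, and hence every $S_j$. So $(\nabla_v\Phi)\Phi^{-1}$ and $(\bar\nabla_v\Phi)\Phi^{-1}$ are holomorphic on $\mathbb C^*$, with values in $\mathcal A_8$.

The first is bounded at $\infty$, and it has no pole at $0$ because $\delta_v\Phi\to0$. The second vanishes at $0$ and grows at most linearly. Therefore
$$
\nabla_v\Phi=(\partial_vg)g^{-1}\,\Phi,\qquad\bar\nabla_v\Phi=-\pi R\,\zeta\,(\delta_{\bar v}g)g^{-1}\,\Phi .
$$
The $\zeta^0$ term of their compatibility condition is
$$
\bar\partial_{v'}(\partial_vg\,g^{-1})=\pi^2R^2\,\delta_v\big((\delta_{\bar v'}g)g^{-1}\big),
$$
which is (5.1).

Under the reality assumption, (2.2) gives $L_{-\gamma}(-1/\bar\zeta)^*=-L_\gamma(\zeta)$. For real $t$ this implies $S_{j+2}(-1/\bar\zeta)^*=S_j(\zeta)^{-1}$. The right side of (5.2) is then bounded and has no jumps, so it is constant. Its values at $\infty$ and $0$ are $g$ and $g^*$. Thus $g$ is Hermitian and invertible for all $t\in[0,1]$. It is continuous in $t$ and equals $1$ at $t=0$, so it is positive. ∎

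On the equator, (5.2) expresses the metric through the amplitudes at $\zeta$ and $-\zeta$, as in two-dimensional $tt^*$ geometry. A holomorphic relative of (5.1), the Moyal-deformed heavenly equation, was solved formally in [10].

Near the north pole we can remove $\bar Z$ from the jumps. The map $x_\gamma\mapsto e^{-\pi R\zeta\bar Z_\gamma}x_\gamma$ is a bounded homomorphism $\mathcal A_{32}\to\mathcal A_1$ when $\pi R|\zeta|\max_i|Z_{\gamma_i}|\le\log32$. It replaces $\xi_\gamma$ by $e^{-Z_\gamma/\hbar}$, where $\hbar=-\zeta/\pi R$. The image of $\Phi$ thus solves the $|q|=1$ version of the holomorphic problem of [6] in a disc around $\hbar=0$, for any spectrum obeying (2.1). We claim nothing about large $\hbar$.

### 5.1 Turning on the $\Omega$-background

Beyond the $\theta$-limit, the theory of [5] has a complex $\Omega$-background parameter, which we call $\epsilon$. We now let the shifts act on the Coulomb branch coordinates $a^b=Z_{e_b}$ as well:
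$$
\hat T_b:\ (a^b,\bar a^b,\vartheta^b)\to(a^b+\epsilon,\ \bar a^b+\bar\epsilon,\ \vartheta^b+\theta).
$$
Let $F$ be the prepotential, so that $Z_{m_b}=\partial F/\partial a^b$. Let $W=F/\epsilon+\sum_{k\ge0}\epsilon^kF_k(a)$ be any formal series with holomorphic coefficients, such as the Nekrasov–Shatashvili superpotential. Put $\Sigma=\pi R(W/\zeta+\zeta\bar W)$. The operators $\xi_{e_b}e^{i\vartheta^b}$ and $e^{-\Sigma}\hat T_be^{\Sigma}$ satisfy the torus relations with $y$ replaced by
$$
\hat y=y\,\exp\tfrac{\pi R}{2}\big(\epsilon/\zeta+\bar\epsilon\zeta\big).
$$
We *define* the deformed jumps $\hat S_j$ by using these operators and $\hat y$ in (2.2) and (2.4). We expand around a point $a_0$, in the variables $a-a_0$, $\bar a-\bar a_0$, $\epsilon$ and $\bar\epsilon$. Let $\mathfrak m$ be the ideal they generate.

**Proposition 2.** *Let $\eta\le\eta_0$ at $a_0$. Suppose that $\theta$ is Diophantine and that the powers of $y$ in $\Omega(\gamma;y)$ are bounded in modulus by a polynomial in $|\gamma|$. Then (2.6) and (2.7) with jumps $\hat S_j$ have unique solutions $\hat\Phi,\hat\psi$ to all orders in $\mathfrak m$. The function $\hat Z^{tt^*}=e^\Sigma\hat\psi$ obeys*
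$$
\hat T_b\cdot\hat Z^{tt^*}=\hat{\mathcal X}_b\,\hat Z^{tt^*},\qquad\hat{\mathcal X}_b\equiv\mathcal X_b\pmod{\mathfrak m}.
$$

*Proof.* Work modulo $\mathfrak m^{N+1}$, with the formal variables written to the left of $x_\gamma$. Give a monomial of degree $l$ in $(\epsilon,\bar\epsilon)$ the weight $8^{|\gamma|}(1+|\gamma|)^{N-l}$. Moving $x_\gamma$ past the formal variables produces at most $2^N$ terms, with a factor at most $|\gamma|$ for each new power of $\epsilon$ or $\bar\epsilon$. The weighted $\ell^1$ norm is therefore submultiplicative up to the constant $2^N$, and we obtain a Banach algebra.

Consider the $k$-th term of the deformed series (2.2). Its Taylor coefficients are bounded by $\|\Omega(\gamma)\||\xi_\gamma|^k$ times a polynomial in $k$, $|\gamma|$ and $\tau$. For the denominator this is the Diophantine condition, and for $\Omega$ it is Bernstein's inequality. By the first inequality in (3.3), $\hat S_j$ converges and $\|\hat S_j-1\|=O(1/\tau)$.

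Start from the approximate solution $\Phi_1=\Phi$. Its error
$$
E_j=\Phi_1^{(j-1)}\hat S_j(\Phi_1^{(j)})^{-1}-1
$$
lies in $\mathfrak m$ and is $O(1/\tau)$. Put $H=\mathcal C[E]$ and replace $\Phi_1$ by $(1+H)\Phi_1$. The new error is
$$
H^{(j-1)}E_j\,(1+H^{(j)})^{-1}.
$$
It is again $O(1/\tau)$, and its order in $\mathfrak m$ has doubled. After finitely many steps it vanishes. Liouville's theorem gives uniqueness as before, so the solutions for different $N$ are compatible.

Finally, $\hat\psi=\hat\Phi^{-1}\cdot1$ equals $\psi$ modulo $\mathfrak m$, so it is invertible by (B). Hence
$$
\hat{\mathcal X}_b=e^{\hat T_b\cdot\Sigma-\Sigma}\,(\hat T_b\cdot\hat\psi)/\hat\psi
$$
is well defined, and by (C) it reduces to $\xi_{m_b}\chi_b$. ∎

The same radius works at every order. Each coefficient is a convergent sum over BPS contributions, but the series in $\epsilon$ is only formal.

## 6. Illustrative Examples

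In this section we first recover the conifold and then exhibit the leading effect of mutual non-locality. We take $r=1$ and $\sigma_e=\sigma_m=1$. Write
$$
I_\gamma=\mathcal C[\xi_\gamma],\qquad I_{\gamma,\beta}=\mathcal C[\xi_\gamma I_\beta],
$$
where the jump is placed on the ray $c_j$ whose quadrant contains $\ell_\gamma$.

For the conifold, $\Omega(\pm e)=1$. All jumps commute, and
$$
\log\psi=\sum_{s=\pm1}\sum_{k\ge1}\frac{I_{kse}\,e^{iks\vartheta}}{k\,(y^k-y^{-k})}.
$$
This has a pole at every root of unity, so some condition on $\theta$ is needed in (B). The poles cancel in the recursion. With $X_e=\xi_ee^{i\vartheta}$ we find
$$
\log\chi=-\mathcal C\big[\log(1-yX_e)\big]+\mathcal C\big[\log(1-y^{-1}X_e^{-1})\big].
$$
Up to the normalization at $\zeta=0$, this is the GMN formula used in [1], evaluated at $\vartheta+\theta/2$.

Now take $\Omega(\pm e)=\Omega(\pm m)=1$, the minimal chamber of the $A_2$ Argyres–Douglas theory. Choose the quadrants so that each contains one BPS ray. Iterating (2.7), the term of $\psi$ bilinear in $\xi_e$ and $\xi_m$ is
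$$
\frac{I_{e,m}+q\,I_{m,e}}{(y-y^{-1})^2}\;e^{i\vartheta}.
$$
We have $I_eI_m=I_{e,m}+I_{m,e}$, since both sides have the same jumps and vanish at $\zeta=0$. The double pole therefore cancels in $\log\psi$, leaving $y\,I_{m,e}\,e^{i\vartheta}/(y-y^{-1})$. Including the antiparticles and applying $T-1$, we obtain through second order in the $\xi$'s
$$
\log\chi=\sum_{s=\pm1}s\Big(y^sI_{se}\,e^{is\vartheta}+\tfrac12y^{2s}I_{2se}\,e^{2is\vartheta}\Big)+\sum_{s,s'=\pm1}s'\,y^{s+ss'}I_{s'm,\,se}\,e^{is\vartheta}+\cdots \tag{6.1}
$$

We can check this against GMN at $y=1$, keeping only terms at most linear in each of $\xi_e$ and $\xi_m$. On the section $x_m=1$ their equations give
$$
Y_e=x_e(1-I_m),\qquad\log Y_m=x_e(I_e-I_{e,m}).
$$
Setting $Y_e=e^{i\vartheta}$ yields $\log Y_m=(I_e+I_{m,e})\,e^{i\vartheta}$, in agreement with (6.1).

At finite $\theta$, no shift of the angles absorbs the factor $y^{ss'}$ in (6.1). So for non-local spectra the exact coefficient of the recursion is a nontrivial deformation of the GMN function. The conifold does not detect this.

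## 7. Future Directions

We have constructed the twistorial amplitude at large radius for general BPS spectra, and proved its recursion relations and its GMN limit. The main remaining step in the proposal of [1] is the continuation to $R\to0$, where the refined topological string should appear. Our contraction argument does not reach this region, although the positivity of $g$ may give some control there.

It would also be interesting to sum the series in $\epsilon$ of section 5.1. At finite $\epsilon$, repeated shifts leave any small patch of the Coulomb branch, so global information about the theory is needed. Finally, the black hole spectra of compact Calabi–Yau threefolds are expected to violate the growth bound in (2.1), and they will require a different method.

## References

[1] C. Vafa, *$tt^*$ geometry and a twistorial extension of topological strings*, arXiv:1402.2674.

[2] S. Cecotti and C. Vafa, *Topological–anti-topological fusion*, Nucl. Phys. B367 (1991) 359.

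[3] D. Gaiotto, G. Moore and A. Neitzke, *Four-dimensional wall-crossing via three-dimensional field theory*, arXiv:0807.4723.

[4] D. Gaiotto, G. Moore and A. Neitzke, *Framed BPS states*, arXiv:1006.0146.

[5] S. Cecotti, A. Neitzke and C. Vafa, *Twistorial topological strings and a $tt^*$ geometry for $\mathcal N=2$ theories in 4d*, arXiv:1412.4793.

[6] A. Barbieri, T. Bridgeland and J. Stoppa, *A quantized Riemann–Hilbert problem in Donaldson–Thomas theory*, arXiv:1905.00748.

[7] W.-Y. Chuang, *Quantum Riemann–Hilbert problems for the resolved conifold*, arXiv:2203.00294.

[8] S. Alexandrov and K. Bendriss, *Quantum TBA for refined BPS indices*, arXiv:2507.16908.

[9] S. Alexandrov, J. Manschot and B. Pioline, *S-duality and refined BPS indices*, arXiv:1910.03098.

[10] S. Alexandrov and B. Pioline, *Heavenly metrics, BPS indices and twistors*, arXiv:2104.10540.

[11] A. Barbieri and J. Stoppa, *Frobenius type and CV-structures for Donaldson–Thomas theory and a convergence property*, arXiv:1512.01176.

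[12] T. Bridgeland, *Riemann–Hilbert problems from Donaldson–Thomas theory*, arXiv:1611.03697.

[13] M. Kontsevich and Y. Soibelman, *Stability structures, motivic Donaldson–Thomas invariants and cluster transformations*, arXiv:0811.2435.

[14] M. Kontsevich and Y. Soibelman, *Analyticity and resurgence in wall-crossing formulas*, arXiv:2005.10651.

[15] B. Dubrovin, *Geometry and integrability of topological-antitopological fusion*, Commun. Math. Phys. 152 (1993) 539.
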